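\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Prob}{\mathbb{P}_\hbar}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Exact Maurer--Cartan elements and Hall algebra theta functions]{Exact Maurer--Cartan elements, tropical disks and Hall algebra theta functions for arbitrary quivers}
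\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung, Ma and Young solved the Maurer--Cartan equation asymptotically by a sum over tropical disks, for tropical Lie algebras and for Hall algebras of acyclic quivers with non-degenerate skew-symmetrized Euler form. We add correction terms which turn their sum into an exact solution for every graded Lie algebra, and we identify its weights with solid angles. For every quiver with relations, this expresses Bridgeland's Hall algebra scattering diagram and theta functions as signed counts of tropical disks, with no integration map. For a quiver without loops or $2$-cycles, the corrections can be omitted if and only if the quiver is acyclic. We also prove that Bridgeland's Hall algebra theta functions are always sums over broken lines.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

A scattering diagram is a collection of walls in an affine space, labeled by elements of the group associated to a graded Lie algebra $\h$. Such diagrams come from the work of Kontsevich--Soibelman \cite{KS06} and Gross--Siebert \cite{GS} on mirror symmetry. Following a proposal of Fukaya \cite{Fu}, Chan--Leung--Ma \cite{CLM} replaced each initial wall by a Gaussian $1$-form of width $\sqrt{\hbar}$, solved the Maurer--Cartan equation with this input, and recovered the consistent completion of the diagram as $\hbar\to0$.

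Leung--Ma--Young \cite{LMY} carried this out for every \emph{tropical} Lie algebra. Their solution is a sum over types $L$ of tropical disks, and it satisfies the equation modulo terms which are negligible as $\hbar \to 0$. The term of $L$ has a limiting weight $c_{L,\sigma}$ on each cell $\sigma$ of some subdivision of its wall. These weights are determined only for generic initial diagrams \cite[Theorems 3.8, 3.12]{LMY}.

The tropical hypothesis forces many brackets to vanish. It excludes the motivic Hall algebra, in which Bridgeland \cite{Br} constructed a scattering diagram for any quiver with relations. For non-tropical $\h$, initial walls on the coordinate hyperplanes are treated in \cite[Theorem 3.27]{LMY} by means of auxiliary edge directions. The natural directions are those given by the skew-symmetrized Euler form $\omega$. With these, Bridgeland's diagram and theta functions are recovered when the quiver is acyclic and $\omega$ is non-degenerate \cite[Theorem 3.30]{LMY}.

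Related formulas have a similar restriction. The flow tree formula of Arg\"uz--Bousseau \cite{AB}, conjectured by Alexandrov--Pioline \cite{AP}, and the attractor tree formula of Mozgovoy \cite{Mo} allow oriented cycles, but are stated under the assumption that $[\h_m,\h_{m'}]=0$ whenever $\omega(m,m')=0$. The residue formula of Filippini--Stoppa \cite{FS} assumes that $\h$ is tropical. Cheung--Mandel \cite{CM} prove a tropical disk formula for genteel potentials in quotients of the Hall algebra, and point out that it fails in the Hall algebra itself.

\subsection*{Main results}

The sum of \cite{LMY} gives weight zero to a tree if, at some vertex, the outgoing direction is tangent to both incoming walls. The bracket at such a vertex need not vanish, and it obstructs the Maurer--Cartan equation. We tilt the directions by a parameter $\epsilon$, a choice which we call a \emph{resolution}, and let $\epsilon\to0$ with $\hbar$ fixed. The limit exists. It keeps the terms of \cite{LMY} and adds correction terms. Each tree $L$ then has a wall $P_L$, an explicit $1$-form $\alpha_L$ and an iterated bracket $g_L$.

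\begin{theorem*}[See Theorem \ref{thm:main} and Proposition \ref{prop:flat}]
Let $\h$ be any graded Lie algebra, and fix an initial diagram and a resolution. For every $\hbar>0$, the sum
\[
\Phi=\sum_L\frac{1}{|\Aut L|}\,\alpha_L\,g_L
\]
satisfies $d\Phi+\frac12[\Phi,\Phi]=0$ exactly. Its parallel transport converges exponentially fast to a consistent scattering diagram, and sums over marked disks give exact flat sections. The weight of $L$ is constant along $P_L$. It is the solid angle of the set of small displacements of the initial walls under which $P_L$ stays non-empty. If $\h$ is tropical, then $\Phi$ is the element of \cite{LMY}.
\end{theorem*}

The weights can be transcendental (Example \ref{ex:trans}). In the Hall algebra they can nevertheless be traded for signs.

\begin{theorem*}[See Theorem \ref{thm:count}]
For any finite quiver with relations, take as initial walls the stacks of representations which are semistable at the perturbed attractor points. Then $\Phi$ converges to Bridgeland's Hall algebra scattering diagram, and the sum $\theta_n$ over marked disks converges to his Hall algebra theta function $\vartheta_n$. Up to any given order, every path ordered product equals
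\[
\sum_{k\ge0}\frac1{k!}\sum_{(L_1,\dots,L_l)}\pm\, g_{L_l}*\dots*g_{L_1}.
\]
The inner sum is over sequences of trees, with $k$ numbered and generically displaced leaves in total, whose walls a fixed segment meets in the given order. There is a similar formula for $\vartheta_n$.
\end{theorem*}

As in \cite{AB,Mo}, the attractor data are the input of the formula, and we do not compute them for quivers with cycles. One would like the same theorem without correction terms. That statement is false, and we determine its range.

\begin{theorem*}[See Theorem \ref{thm:sharp}]
For a quiver with relations which has no loops or oriented $2$-cycles, the uncorrected sum is a Maurer--Cartan element if and only if the quiver is acyclic. In that case it equals $\Phi$, whether or not $\omega$ is degenerate.
\end{theorem*}

Finally, sums over Cheung's Hall algebra broken lines \cite{Ch} can violate the wall-crossing formula \cite{CM}. In \cite{LMY} this is taken to rule out a broken line description of $\vartheta_n$. However, $\vartheta_n$ is defined only for non-negative $n$, and in this range the description holds.

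\begin{theorem*}[See Theorem \ref{thm:broken}]
For every quiver with relations and every non-negative $n\neq0$, the function $\vartheta_n$ is the sum over Hall algebra broken lines with initial monomial $z^n$. For arbitrary $n$, that sum satisfies the wall-crossing formula once the initial direction is tilted slightly.
\end{theorem*}

Several ideas are borrowed. The propagator and the expansion in trees are those of \cite{CLM,LMY}. Perturbation of a skew form is used in \cite{AP,AB}, and the determination of a diagram by its attractor data goes back to \cite{KS14}; see also \cite{GHKK}. Displacing walls over a ring of square-zero variables is due to Gross--Pandharipande--Siebert \cite{GPS}, and we use a version close to that of \cite{FS}.

\section{Scattering diagrams and tropical disks}

We fix notation and attach a polyhedral cone to each type of tropical disk.

\subsection{Graded Lie algebras and scattering diagrams}

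Let $M$ be a lattice with dual $N$, and let $M^+$ be the set of non-zero lattice points in a strictly convex rational polyhedral cone. Fix a homomorphism $|\cdot|:M\to\Z$ which is positive on $M^+$. Let $\h=\bigoplus_{m\in M^+}\h_m$ be any graded Lie algebra over $\C$. We regard the group $\hat G=\exp(\prod_m\h_m)$ as a subset of the completed enveloping algebra. A statement holds \emph{up to order $D$} if it holds modulo degrees with $|m|>D$. All our sums are finite up to any order, and limits are taken degree by degree.

Let $V$ be a finite-dimensional real vector space.

\begin{definition}
A \emph{consistent scattering diagram} in $V$ gives, for each $D$, a finite arrangement of affine hyperplanes and elements $\Theta(x',x)\in\hat G$, defined up to order $D$ for $x,x'$ off the arrangement. They depend only on the chambers of $x$ and $x'$, are compatible as $D$ varies, and satisfy $\Theta(x'',x')\Theta(x',x)=\Theta(x'',x)$. Diagrams which agree at generic points are identified.
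\end{definition}

Thus we record a diagram by its path ordered products from $x$ to $x'$. The values on adjacent chambers are the wall-crossing automorphisms.

\begin{definition}
An \emph{initial diagram} is a set of labels $a$, each with a degree $m_a\in M^+$, an element $g_a\in\h_{m_a}$ and a non-constant affine function $\eta_a$ on $V$. There are finitely many labels of each degree. A \emph{system of directions} is a family $v=(v_m)_{m\in M^+}$ of vectors in $V$.
\end{definition}

The \emph{tropical case} is that of \cite[\S 1]{LMY}. There $V=M_\R$, $v_m=m$, and the $g_a$ are the homogeneous parts of the logarithms of the initial wall-crossing automorphisms. Moreover, $\h$ has subspaces $\h_{m,\nu}\subset\h_m$, for covectors $\nu$ with $\nu(m)=0$, which are unchanged by rescaling $\nu$ and satisfy
\begin{equation}\label{eq:trop}
g_a\in\h_{m_a,d\eta_a},\qquad \h_{m,0}=0,\qquad [\h_{m_1,\nu_1},\h_{m_2,\nu_2}]\subset\h_{m_1+m_2,\ \nu_2(m_1)\nu_1-\nu_1(m_2)\nu_2}.
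\end{equation}

\subsection{The cone of a tree}

A \emph{tree} $L$ is a rooted binary tree whose leaves carry labels. It is either a leaf $a$ or a join $(L_1,L_2)$. In the second case put $m_L=m_{L_1}+m_{L_2}$ and $g_L=[g_{L_1},g_{L_2}]$. Exchanging the branches at a vertex will change the signs of both $g_L$ and $\alpha_L$. Sums over trees are therefore taken over isomorphism classes, with the branches ordered arbitrarily.

Let $L$ have leaves $a_1,\dots,a_k$, and put $y_L=(\eta_{a_1},\dots,\eta_{a_k}):V\to\R^k$. Each of the $k-1$ vertices has an outgoing edge $e$. Let $L_e$ be the subtree which ends in $e$, and define $b_e\in\R^k$ by
\[
(b_e)_j=d\eta_{a_j}(v_{m_{L_e}})\ \text{ if the $j$th leaf lies in $L_e$},\qquad (b_e)_j=0\ \text{ otherwise}.
\]
For $\xi\in\R^k$ put
\begin{equation}\label{eq:cone}
C_L=-\sum_e\R_{\ge0}\,b_e,\qquad P_L(\xi)=\{x\in V: y_L(x)-\xi\in C_L\},\qquad P_L=P_L(0).
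\end{equation}
To interpret this, draw the tree backwards from $x$, moving by $\ell_ev_{m_{L_e}}$ along $e$, where $\ell_e\geq0$. The equation $y_L(x)+\sum\ell_eb_e=\xi$ says that the $j$th leaf is attached on the hyperplane $\eta_{a_j}=\xi_j$. So $P_L(\xi)$ is the locus of stops of tropical disks of type $L$ with leaves displaced by $\xi$.

Define covectors $\tilde\lambda_L$ on $\R^k$ and $\tilde\nu_L=d(\tilde\lambda_L\circ y_L)$ on $V$ recursively. For a leaf, $\tilde\lambda_L$ is the coordinate of $\R$. For $L=(L_1,L_2)$,
\begin{equation}\label{eq:lambda}
\tilde\lambda_L=\tilde\nu_{L_2}(v_{m_L})\,\tilde\lambda_{L_1}-\tilde\nu_{L_1}(v_{m_L})\,\tilde\lambda_{L_2}.
\end{equation}
Call $L$ \emph{regular} if $\tilde\nu_L\ne0$. Subtrees of a regular tree are regular. For regular $L$, let $\lambda_L$ and $\nu_L$ be $\tilde\lambda_L$ and $\tilde\nu_L$ divided by the Euclidean norm $\|\tilde\lambda_L\|$.

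\begin{lemma}\label{lem:det}
We have $\tilde\lambda_L(y)=\pm\det((b_e)_e,y)$. Hence, for regular $L$, the $b_e$ form a basis of $\ker\lambda_L$ of volume $\|\tilde\lambda_L\|$.
\end{lemma}

\begin{proof}
Let $L=(L_1,L_2)$ and let $b$ be the vector of the root edge. Expand the determinant along the rows of $L_1$. By induction the result is $\pm(\tilde\lambda_{L_2}(b)\tilde\lambda_{L_1}(y)-\tilde\lambda_{L_1}(b)\tilde\lambda_{L_2}(y))$, and $\tilde\lambda_{L_i}(b)=\tilde\nu_{L_i}(v_{m_L})$.
\end{proof}

\subsection{Gaussian measures of cones}

Let $\Prob$ be the probability measure on $\R^k$ with density $\gamma(y)=(\pi\hbar)^{-k/2}e^{-\|y\|^2/\hbar}$. Let $W$ be $\R^k$ or a hyperplane in it. For a polyhedral cone $C\subset W$, put $\gamma_C(y)=\int_C\gamma(y-c)\,dc$, using the Euclidean measure of $W$. For a convex polyhedron $Z\subset\R^k$, its \emph{solid angle} $\angle Z$ is the fraction of a small ball about the origin which lies in $Z$.

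\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item For fixed $\hbar$, the function $\gamma_C$ and each of its derivatives is $O(e^{-\dist(y,C)^2/2\hbar})$.
\item The difference $\Prob(Z)-\angle Z$ is exponentially small in $1/\hbar$.
\item Let $C^\epsilon$ be defined by finitely many inequalities $\mu_i^\epsilon\ge0$, in $\R^k$ or in a hyperplane $\ker\lambda^\epsilon$. Suppose that these covectors are non-zero rational functions of $\epsilon$, with $\mu_i^\epsilon\perp\lambda^\epsilon$. After normalization to unit length, they have limits $\mu_i,\lambda$ as $\epsilon\to0^+$. If $C$ is the cone defined by the limits, then $\gamma_{C^\epsilon}\to\gamma_C$ locally uniformly with all derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), bound a derivative of $\gamma$ by a multiple of $e^{-\|y\|^2/2\hbar}e^{-\|y\|^2/4\hbar}$ and integrate the second factor. For (2), note that near the origin $Z$ is empty or agrees with a cone. In (3), the limits are given by the leading Laurent coefficients. Choose rotations $O_\epsilon\to1$ taking $\ker\lambda$ to $\ker\lambda^\epsilon$. The indicator function of $O_\epsilon^{-1}C^\epsilon$ converges to that of $C$ off the null sets $\mu_i=0$, so dominated convergence applies.
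\end{proof}

\section{Exact solution of the Maurer--Cartan equation}

We work with ordinary smooth forms on $V$ with coefficients in $\h$, and we do not divide by an ideal of small forms.

\subsection{The sum over trees and its curvature}

Let $\tau_u$ be translation by $u\in V$. The propagator of \cite{LMY} in the direction $u$ is $\bH_u\beta=-\int_0^\infty\tau_{su}^*\iota_u\beta\,ds$. If $\iota_u\beta$ and $\iota_ud\beta$ decay rapidly in this direction, together with their derivatives, then Cartan's formula gives
\begin{equation}\label{eq:cartan}
d\bH_u\beta+\bH_ud\beta=\beta-\lim_{s\to\infty}\tau_{su}^*\beta.
\end{equation}
For regular $L$ put
\begin{equation}\label{eq:alpha}
\alpha_L=-(\gamma_{C_L}\circ y_L)\,\nu_L,
\end{equation}
and put $\alpha_L=0$ otherwise. By Lemma \ref{lem:gauss}(1), $\alpha_L$ is bounded with all derivatives, and it decays rapidly in every direction $u$ with $\nu_L(u)\ne0$. The \emph{uncorrected sum} is
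\[
\Phi^v=\sum_{L\text{ regular}}\frac{1}{|\Aut L|}\alpha_Lg_L .
\]
The leaves contribute the input $\Pi=-\sum_a(\pi\hbar)^{-1/2}e^{-\eta_a^2/\hbar}\,d\eta_a\,g_a$.

\begin{lemma}\label{lem:rec}
For each $m\in M^+$ we have $\Phi^v_m=\Pi_m-\frac12\bH_{v_m}[\Phi^v,\Phi^v]_m$.
\end{lemma}

\begin{proof}
It suffices to show that $\alpha_L=-\bH_{v_m}(\alpha_{L_1}\wedge\alpha_{L_2})$ for $L=(L_1,L_2)$ of degree $m$. Since $\iota_{v_m}(\tilde\nu_{L_1}\wedge\tilde\nu_{L_2})=-\tilde\nu_L$, both sides vanish unless $L$ is regular. If it is, Lemma \ref{lem:det} gives $\alpha_L=-\phi_L\tilde\nu_L$, where $\phi_L(x)=\int_{\ell\ge0}\gamma(y_L(x)+\sum\ell_eb_e)\,d\ell$. Integrating over the root edge last gives $\phi_L(x)=\int_0^\infty(\phi_{L_1}\phi_{L_2})(x+sv_m)\,ds$, as required.
\end{proof}

This recursion determines $\Phi^v$, so $\Phi^v$ is the sum considered in \cite{LMY}. Call a pair $L_1,L_2$ of total degree $m$ \emph{resonant} if $\tilde\nu_{L_1}\wedge\tilde\nu_{L_2}\ne0$ and $\tilde\nu_{L_1}(v_m)=\tilde\nu_{L_2}(v_m)=0$.

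\begin{prop}\label{prop:curv}
Let $F=d\Phi^v+\frac12[\Phi^v,\Phi^v]$. If $F$ vanishes up to order $|m|-1$, then
\begin{equation}\label{eq:curv}
F_m=\tfrac12\lim_{s\to\infty}\tau_{sv_m}^*[\Phi^v,\Phi^v]_m .
\end{equation}
If there is no resonant pair up to order $D$, then $F=0$ up to order $D$.
\end{prop}

\begin{proof}
Put $\beta=\frac12[\Phi^v,\Phi^v]_m$. Only lower degrees occur in the bracket, so $d\beta=-\frac12[[\Phi^v,\Phi^v],\Phi^v]_m=0$ by the Jacobi identity. Lemma \ref{lem:rec} and \eqref{eq:cartan} now give \eqref{eq:curv}. For a non-resonant pair, either $\alpha_{L_1}\wedge\alpha_{L_2}=0$ or one factor decays in the direction $v_m$. The last claim follows by induction.
\end{proof}

\subsection{Correction terms}

A \emph{resolution} of $v$ is a family $w=(w_m)$ in $V$ such that each pair of trees is non-resonant for $v+\epsilon w$ when $\epsilon>0$ is small. A superscript $\epsilon$ will refer to these directions. The covectors $\tilde\nu_L^\epsilon$ are polynomial in $\epsilon$.

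Resolutions exist. Choose $w_m$ by induction on $|m|$. For each of the finitely many trees $L$ with $|m_L|<|m|$ and $\tilde\nu^\epsilon_L\not\equiv0$, require that $\tilde\nu_L^\epsilon(v_m+\epsilon w_m)\not\equiv0$. Each requirement excludes at most an affine hyperplane.

Fix a resolution, and let $L$ be a tree with $\tilde\nu_L^\epsilon\not\equiv0$. The cone $C_L^\epsilon$ is defined in $\ker\lambda_L^\epsilon$ by the basis dual to $(b_e^\epsilon)$, which is rational in $\epsilon$. Lemma \ref{lem:gauss}(3) gives a limiting unit covector $\lambda_L$ and a limiting cone $C_L\subset\ker\lambda_L$. Put $\nu_L=d(\lambda_L\circ y_L)$. We call $L$ \emph{admissible} if $\nu_L\ne0$ and $C_L$ spans $\ker\lambda_L$. For admissible $L$, define $P_L(\xi)$ and $\alpha_L$ from the limiting cone as in \eqref{eq:cone} and \eqref{eq:alpha}. Regular trees are admissible, and by continuity their data are unchanged. Put
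\begin{equation}\label{eq:Phi}
\Phi=\sum_{L\text{ admissible}}\frac1{|\Aut L|}\alpha_Lg_L=\lim_{\epsilon\to0^+}\Phi^{v+\epsilon w}.
\end{equation}
The limit is locally uniform with all derivatives, by Lemma \ref{lem:gauss}(3).

\subsection{Iterated integrals as probabilities}

A \emph{forest} is a sequence $J=(L_1,\dots,L_l)$ of admissible trees, with $l\ge0$. Put $m_J=\sum m_{L_i}$, $g_J=g_{L_l}\cdots g_{L_1}$ and $|\Aut J|=\prod|\Aut L_i|$. Suppose that we are given an end point $x_{l+1}\in V$, vectors $q_1,\dots,q_l\in V$ and a convex polyhedron $\Delta\subset\R^l_{\ge0}$ with non-empty interior. For $\ell\in\Delta$, define $x_i=x_{i+1}+\ell_iq_i$. Put
\[
\sgn J=\prod_i\sgn\big(-\nu_{L_i}(q_i)\big),\qquad
Z_J=\{\xi:\text{for some }\ell\in\Delta,\ x_i\in P_{L_i}(\xi^{(i)})\text{ for all }i\}.
\]
Here $\xi=(\xi^{(1)},\dots,\xi^{(l)})$ has one coordinate for each leaf, and $\sgn 0=0$.

\begin{lemma}\label{lem:prob}
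We have $\int_\Delta\prod_i\alpha_{L_i}(x_i)(q_i)\,d\ell=\sgn J\cdot\Prob(Z_J)$.
\end{lemma}

\begin{proof}
Both sides vanish if $\sgn J=0$. Otherwise consider the affine map
\begin{equation}\label{eq:change}
\R^l\times\prod_i\ker\lambda_{L_i}\ni(\ell,c)\longmapsto\xi,\qquad \xi^{(i)}=y_{L_i}(x_i)-c_i .
\end{equation}
The number $\lambda_{L_i}(\xi^{(i)})$ depends only on $\ell_i,\dots,\ell_l$, and its derivative in $\ell_i$ is $\nu_{L_i}(q_i)$. So the map is bijective, with Jacobian $\prod|\nu_{L_i}(q_i)|$. It takes $\Delta\times\prod C_{L_i}$ onto $Z_J$. Insert \eqref{eq:alpha} and change variables.
\end{proof}

We use this in two cases.
\begin{itemize}
\item[(S)] The end point is $x'$, all $q_i$ equal $x-x'$, and $\Delta=\{\ell\geq0:\sum\ell_i\le1\}$. Then $\xi\in Z_J$ means that the segment from $x$ to $x'$ meets the displaced walls of $L_1,\dots,L_l$ in this order.
\item[(M)] For a given $n\in V$, the end point is $x$, we have $q_i=v_{m_{L_1}+\dots+m_{L_i}}+n$, and $\Delta=\R^l_{\ge0}$. Then $\xi\in Z_J$ means that a path with initial velocity $-n$ can bend at these walls in turn and end at $x$. This is a marked tropical disk.
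\end{itemize}

\begin{theorem}\label{thm:main}
Let $\h$, the initial diagram, $v$ and its resolution be arbitrary.
\begin{enumerate}
\item For every $\hbar>0$ we have $d\Phi+\frac12[\Phi,\Phi]=0$. In the tropical case $\Phi=\Phi^v$.
\item The parallel transport of $d+\Phi$ from $x$ to $x'$ is
\begin{equation}\label{eq:transport}
\sum_J\frac{\sgn J}{|\Aut J|}\,\Prob(Z_J)\,g_J,
\end{equation}
with the data \textup{(S)}. As $\hbar\to0$ it converges, with exponentially small error, to the same sum with $\angle Z_J$ in place of $\Prob(Z_J)$. The limit is a consistent scattering diagram $\D(\Phi)$, supported on the union of the $P_L$.
\item Suppose that $\dim P_L=\dim V-1$. Let $S$ be a segment which crosses the relative interior of $P_L$ in a direction on which $\nu_L$ is positive. Then $\int_S\alpha_L$ converges, with exponentially small error, to $-c_L$, where
\[
c_L=\angle\{\xi:P_L(\xi)\ne\emptyset\}\in(0,1].
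\]
For regular $L$, we have $c_L=1$ if and only if some undisplaced disk of type $L$ has all $\ell_e>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Up to a given order, $\Phi^{v+\epsilon w}$ satisfies the equation for small $\epsilon$, by Proposition \ref{prop:curv}. Now use \eqref{eq:Phi}. In the tropical case, \eqref{eq:trop} and \eqref{eq:lambda} give $g_L\in\h_{m_L,\tilde\nu_L}$ by induction. So $g_L=0$ unless $L$ is regular.

(2) With $q=x-x'$, a flat section $f$ satisfies $f(x')=f(x)+\int_0^1(\Phi(q)f)(x'+\ell q)\,d\ell$. Iterating this and using Lemma \ref{lem:prob} gives \eqref{eq:transport}. Convergence follows from Lemma \ref{lem:gauss}(2). By (1), transport is a cocycle with values in $\hat G$, and hence so is its limit. Up to order $D$, the limit is $1$ along any segment which misses all $P_L$ with $|m_L|\le D$. In particular, it depends only on the chambers of the hyperplanes $\lambda_L\circ y_L=0$.

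(3) By Lemma \ref{lem:prob}, $\int_S\alpha_L=-\Prob(y_L(S)-C_L)$. The set defining $c_L$ is $y_L(V)-C_L$. Let $x$ be the crossing point and let $K$ be the tangent cone of $C_L$ at $y_L(x)$. The tangent cones of the two polyhedra at $0$ are $dy_L(\R u)-K$ and $dy_L(V)-K$, where $u$ is the direction of $S$. They agree, because $K$ contains $dy_L(\ker\nu_L)$ and $V=\R u\oplus\ker\nu_L$. They have full dimension, so $c_L>0$. Finally, $c_L=1$ if and only if $0$ is interior to $y_L(V)-C_L$. This means that $y_L(V)$ meets the relative interior of $C_L$.
\end{proof}

\begin{example}\label{ex:trans}
Take $V=\R^2$ and $v_m=m$. Let $\eta_a$ be the second coordinate for labels of degree $(r,0)$, and the first for labels of degree $(0,r)$. Form $L$ by attaching leaves of degrees $(0,2),(1,0),(0,1),(1,0)$ in turn. A displaced disk exists exactly when $0\le2(\xi_1-\xi_3)\le\xi_2-\xi_4$. Hence $c_L=\frac1{2\pi}\arctan\frac12$. Since $e^{4\pi ic_L}=(3+4i)/5$ is not a root of unity, $c_L$ is transcendental by the Gelfond--Schneider theorem.
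\end{example}

\subsection{Flat sections}

Let $B=\bigoplus_{m\in M^+\cup\{0\}}B_m$ be a graded $\h$-module, let $z\in B_0$ and let $n\in V$. With the data (M), put
\[
\alpha_J(x)=\sgn J\cdot\Prob(Z_J),\qquad \theta_n=\sum_J\frac{1}{|\Aut J|}\,\alpha_J\;g_J\cdot z .
\]
By \eqref{eq:change}, $Z_J$ is a translate of a fixed cone, so $\alpha_J$ is up to sign an affine pullback of a function $\gamma_C$. In particular, it is bounded with all derivatives. Write $q_m=v_m+n$. Lemma \ref{lem:prob} shows that $(\theta_n)_m=-\bH_{q_m}(\Phi\cdot\theta_n)_m$ for $m\ne0$. If $\theta_n$ is flat up to order $|m|-1$, then $(\Phi\cdot\theta_n)_m$ is closed by Theorem \ref{thm:main}(1). In that case \eqref{eq:cartan} gives
\begin{equation}\label{eq:obstr}
(d\theta_n+\Phi\cdot\theta_n)_m=\lim_{s\to\infty}\tau_{sq_m}^*(\Phi\cdot\theta_n)_m .
\end{equation}

\begin{prop}\label{prop:flat}
Let $\rho\in V$ satisfy $\nu_L(\rho)\neq0$ for all admissible $L$. For every $n$, the limit $\lim_{\delta\to0^+}\theta_{n+\delta\rho}$ exists term by term and is a flat section of $d+\Phi$. It equals $\theta_n$ in the tropical case, where as in \cite{LMY} we assume that $\h_{m',\nu}\cdot B_m=0$ if $\nu(m+n)=0$.
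\end{prop}

\begin{proof}
Up to a given order, $\nu_L(q_m+\delta\rho)\ne0$ for all $L,m$ and small $\delta>0$. So \eqref{eq:obstr} vanishes for $n+\delta\rho$, and $\theta_{n+\delta\rho}$ is flat. The map \eqref{eq:change} is polynomial in $\delta$, so Lemma \ref{lem:gauss}(3) allows us to pass to the limit. The terms with $\sgn J\ne0$ at $\delta=0$ are continuous there. In the tropical case all other terms have $g_J\cdot z=0$, because $\nu_L(m_L)=0$ for regular $L$.
\end{proof}

\section{Hall algebra scattering diagrams and theta functions from Maurer--Cartan solutions}

From now on $V=N_\R$. We apply the results above to diagrams of the kind studied in \cite{Br}.

\subsection{Conical diagrams and their attractor data}

Let $\A_D$ be the arrangement of the hyperplanes $m^\perp$ with $m\in M^+$ and $|m|\le D$. For primitive $m$ put $\hat G_m=\exp(\prod_{r\geq1}\h_{rm})$. A consistent diagram is \emph{conical} if its arrangements are the $\A_D$ and its wall-crossing automorphisms along $m^\perp$ lie in $\hat G_m$.

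Call a pair $(n,z)\in N\times B_0$ \emph{non-negative} if $\langle m,n\rangle\ge0$ for all $m\in M^+$, and $\h_m\cdot z=0$ whenever $\langle m,n\rangle=0$. Its \emph{theta function} is $\vartheta_n(x)=\Theta(x,x_+)\cdot z$, where $x_+$ is positive on $M^+$.

The main example is the following. Let $\Q$ be a finite quiver with an ideal of relations, each a combination of paths of length at least two. Jacobi relations of a potential whose cycles have length at least three are of this kind. Let $M$ have the basis $(f_i)$ indexed by the vertices, and let $M^+$ be the set of non-zero dimension vectors. Let $H$ be the motivic Hall algebra over $\C(t)$, in whose product the first factor is the subobject. Take $\h=H_{>0}$ with the commutator bracket. A representation $E$ is $x$-semistable if $\langle\dim E,x\rangle=0$ and $\langle\dim E',x\rangle\le0$ for all $E'\subset E$. Let $1_{ss}(x)$ be the class of the stack of such representations.

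By \cite[Theorem 6.5]{Br}, there is a conical diagram whose wall-crossing automorphism at a general $x\in m^\perp$, from the side $m>0$ to the side $m<0$, is $1_{ss}(x)$. For $B$ take $Hz^n$, with the commutator action, where $z^n*a=\mathsf q^{\langle m,n\rangle}a*z^n$ for $a\in H_m$ and $\mathsf q=t^2$. If $n$ has non-negative entries, then $(n,z^n)$ is non-negative, and $\vartheta_n$ is Bridgeland's Hall algebra theta function \cite[\S10]{Br}.

We return to a general $\h$. Let $\omega$ be any real skew form on $M$, and define $p:M\to N_\R$ by $\langle m',p(m)\rangle=\omega(m',m)$. We use the directions $v_m=p(m)$. Choose a skew form $\omega'$ whose entries above the diagonal are linearly independent over $\mathbb Q$, and let $p_\epsilon$ correspond to $\omega_\epsilon=\omega+\epsilon\omega'$. Then $\omega_\epsilon(m_1,m_2)\neq0$ for non-parallel $m_1,m_2$ and small $\epsilon>0$.

All initial diagrams in this section have
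\begin{equation}\label{eq:orth}
m_a=r_a\bar m_a\ \text{ with $\bar m_a$ primitive},\qquad \eta_a=-\langle\bar m_a,\cdot\rangle+\text{const}.
\end{equation}
Induction on \eqref{eq:lambda} gives
\begin{equation}\label{eq:skew}
\tilde\lambda^\epsilon_L(y)=\omega^\epsilon_L\sum_jr_{a_j}y_j,\qquad\tilde\nu^\epsilon_L=-\omega^\epsilon_L\,m_L,
\end{equation}
where $\omega_L^\epsilon$ is the product of the numbers $\omega_\epsilon(m_{L_1},m_{L_2})$ over all subtrees $(L_1,L_2)$ of $L$. Thus $p_\epsilon$ defines a resolution of $p$, and $\lambda_L^\epsilon$ does not depend on small $\epsilon$.

Let $\D$ be conical and $m$ primitive. For small $\epsilon>0$, the point $p_\epsilon(m)$ stays in one open facet of $\A_D$ inside $m^\perp$. Crossing this facet from $m>0$ to $m<0$ defines an element $\Theta^\star_m\in\hat G_m$. These elements are the \emph{attractor data} of $\D$. In the Hall algebra, $\Theta_m^\star=1_{ss}(p_\epsilon(m))$ up to order $D$.

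\begin{lemma}\label{lem:unique}
A conical diagram is determined by its attractor data.
\end{lemma}

\begin{proof}
Suppose that two diagrams with the same data agree up to order $|m|-1$. The difference of their path ordered products in degree $m$ is an additive cocycle. It vanishes on adjacent chambers unless they are separated by $m^\perp$. Hence it depends only on the sides of $m^\perp$ on which the two points lie. It vanishes across the attractor facet, so it is zero.
\end{proof}

To $\D$ we attach the initial diagram with one label $a$ for each $r\bar m\in M^+$, where
\begin{equation}\label{eq:initial}
g_a=(\log\Theta^\star_{\bar m})_{r\bar m},\qquad\eta_a=-\langle\bar m,\cdot\rangle .
\end{equation}
We do not assume that the $g_a$ on one hyperplane commute.

\subsection{Theta functions as flat sections}

For non-negative pairs, the tilt of Proposition \ref{prop:flat} is not needed.

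\begin{prop}\label{prop:positive}
Assume \eqref{eq:orth}, and let $(n,z)$ be non-negative. Then $\theta_n$ is flat. Up to order $D$, we have $\lim_{\hbar\to0}\theta_n(x)=z$ if $\langle m,x\rangle$ is large for all $|m|\le D$. The same holds up to order $D$ for $\Phi^{p_\epsilon}$ with $\epsilon$ small, using its cones and keeping $q_m=p(m)+n$.
\end{prop}

\begin{proof}
Let $J$ be a non-empty forest and let $\xi\in Z_J$. By \eqref{eq:skew}, $\langle m_{L_i},x_i\rangle$ is a fixed affine function of $\xi^{(i)}$. Let $\zeta(\xi)$ be the sum of these functions. With $m_i=m_{L_1}+\dots+m_{L_i}$, we have $\langle m_i,q_{m_i}\rangle=\langle m_i,n\rangle\ge0$. Hence
\[
\langle m_i,x_{i+1}\rangle\le\langle m_i,x_i\rangle=\langle m_{i-1},x_i\rangle+\langle m_{L_i},x_i\rangle .
\]
Summing over $i$ gives $\langle m_J,x\rangle\le\zeta(\xi)$, and so
\begin{equation}\label{eq:tail}
|\alpha_J(x)|\le\Prob\big(\zeta\ge\langle m_J,x\rangle\big).
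\end{equation}
This proves the claim about the limit.

For flatness, consider a term $\alpha_L\alpha_J\,g_Lg_J\cdot z$ of \eqref{eq:obstr}, with $m=m_L+m_J$. If $\langle m,n\rangle=0$, then $n$ vanishes on the degree of every tree involved, so $g_Lg_J\cdot z=0$. Otherwise $\langle m_L,q_m\rangle+\langle m_J,q_m\rangle=\langle m,n\rangle>0$. If $\langle m_L,q_m\rangle\ne0$, then $\alpha_L$ decays in the direction $q_m$. If not, then $\langle m_J,q_m\rangle>0$, and $\alpha_J$ decays by \eqref{eq:tail}. The argument for $\Phi^{p_\epsilon}$ is identical.
\end{proof}

\subsection{Tropical counting}

Fix a conical diagram $\D$ and work up to order $D$. Let $R$ be a commutative $\C$-algebra, let $u_1,\dots,u_k\in R$ and let $\xi\in\R^k$. The \emph{displaced} initial diagram for $\h\otimes R$ has labels $(a,j)$, with $a$ as in \eqref{eq:initial} and $1\le j\le k$. Its elements are $u_jg_a$ and its functions are $\eta_a-\xi_j$. Fix a small $\epsilon>0$. The sum $\Phi^{p_\epsilon}$ for this diagram is flat by Proposition \ref{prop:curv}, and the proof of Theorem \ref{thm:main}(2) applies to it. Let $\Theta^\xi$ be the limit of its transport as $\hbar\to0$.

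\begin{lemma}\label{lem:displace}
For $x,x'$ off $\A_D$, the element $\Theta^\xi(sx',sx)$ is independent of $s\gg0$. It defines a conical diagram with attractor data $\exp((u_1+\dots+u_k)\log\Theta_m^\star)$. If $\xi$ is small in terms of $x,x'$ and $D$, one can take $s=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:skew}, the wall of a tree $L$ lies in a hyperplane on which $m_L$ is constant, of absolute value at most $D\max|\xi_j|$. This proves the first and last claims. It also shows that a large dilate of a segment meets this wall only if the segment crosses $m_L^\perp$. So the resulting diagram is conical.

Let $m$ be primitive, and let $S$ be a short segment through $p_\epsilon(m)$ from $m>0$ to $m<0$. Let $L$ have degree parallel to $m$, be regular for $p_\epsilon$, and not be a leaf. Then $dy_L(p_\epsilon(m))$ is a positive multiple of the vector $b_e^\epsilon$ of the root edge. By Lemma \ref{lem:det}, it is not in the closed cone $C_L^\epsilon$. Hence $sS$ misses the wall of $L$ when $S$ is short and $s$ is large. So only leaves contribute, and the limit can be computed from the connection form
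\[
-\sum_ju_j\,\gamma(\eta-\xi_j)\,d\eta\,\log\Theta_m^\star,\qquad\eta=-\langle m,\cdot\rangle .
\]
Its values commute, and its transport tends to the stated element.
\end{proof}

A \emph{numbered forest} with $k$ leaves is a forest with a bijection from its set of leaves to $\{1,\dots,k\}$, up to isomorphism. The numbering makes $Z_J$ a subset of $\R^k$.

\begin{theorem}\label{thm:count}
Let $\D$ be any conical diagram, for instance the Hall algebra diagram of any quiver with relations. Let $\omega$ be any skew form, let $\Phi$ be built from \eqref{eq:initial}, and let $(n,z)$ be non-negative. Fix $x,x'$ off $\A_D$. Then $\D(\Phi)=\D$, and $\lim_{\hbar\to0}\theta_n(x)=\vartheta_n(x)$ up to order $D$.

Moreover, for all small $\xi\in\R^D$ outside a finite union of hyperplanes, we have up to order $D$
\begin{equation}\label{eq:count}
\Theta(x',x)=\sum_{k=0}^D\frac1{k!}\sum_J\sgn J\cdot g_J,\qquad
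\vartheta_n(x)=\sum_{k=0}^D\frac1{k!}\sum_J\sgn J\cdot g_J\cdot z .
\end{equation}
The inner sums are over numbered forests with $k$ leaves such that $(\xi_1,\dots,\xi_k)\in Z_J$. The first formula uses the data \textup{(S)} and the second uses \textup{(M)}.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:displace} with $k=1$, $\xi=0$ and $R=\C[u]$. This gives a conical diagram $\Theta_u=\sum_ku^k\Theta^{(k)}$ with attractor data $\exp(u\log\Theta_m^\star)$. By Lemma \ref{lem:unique}, $\Theta=\sum_k\Theta^{(k)}$.

Let $N_k(\xi)$ be the $k$th summand of the first formula in \eqref{eq:count}, and let $N_k^\epsilon(\xi)$ be its analogue for the cones $C_L^\epsilon$. The bijection \eqref{eq:change} does not depend on $\epsilon$, by \eqref{eq:skew}. Exclude those $\xi$ for which $\ell$ lies on a facet hyperplane of $\Delta$, or one of the limiting covectors defining $C_{L_i}$ vanishes at $c_i$. Do this for all sequences of trees which are regular for $p_\epsilon$. For the remaining $\xi$, every inequality defining $Z^\epsilon_J$ holds strictly or fails, independently of small $\epsilon$ and as in the limit. So $\xi\notin\partial Z_J^\epsilon$ and $N_k^\epsilon(\xi)=N_k(\xi)$.

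Take such a $\xi$, small, and put $R=\C[u_1,\dots,u_k]/(u_1^2,\dots,u_k^2)$. Lemmas \ref{lem:unique} and \ref{lem:displace} give
\[
\Theta^\xi(x',x)=\Theta_{u_1+\dots+u_k}(x',x).
\]
Compare the coefficients of $u_1\cdots u_k$. On the right we get $k!\,\Theta^{(k)}(x',x)$. On the left, the forests which use each index $j$ once are the numbered forests. They have no automorphisms, and $\angle(Z_J^\epsilon-\xi)$ is $1$ or $0$ according as $\xi\in Z_J^\epsilon$ or not. Hence $N_k(\xi)=\Theta^{(k)}(x',x)$, which proves the first formula.

For the second, apply Proposition \ref{prop:positive} to the displaced diagram. Its section is flat and tends to $z$ at $sx_+$ for large $s$. It therefore tends to $\Theta_{u_1+\dots+u_k}(x,x_+)\cdot z$ at $x$. Compare coefficients as before.

Finally, a forest with $k$ leaves has $k!/|\Aut J|$ numberings. So the transport \eqref{eq:transport} is $\sum_k\int N_k\,d\Prob$. The function $N_k$ takes finitely many values and equals $\Theta^{(k)}(x',x)$ almost everywhere near $0$. Thus the transport tends to $\Theta(x',x)$. The same argument applies to $\theta_n$.
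\end{proof}

\subsection{The uncorrected sum and acyclic quivers}

In this subsection $\h$ is the Hall--Lie algebra and $\omega(f_i,f_j)=a_{ji}-a_{ij}$, where $a_{ij}$ is the number of arrows $i\to j$. Assume that $\Q$ has no loops or oriented $2$-cycles. Let $1_m$ be the class of all representations of dimension $m$, and put $X_i=(\mathsf q-1)1_{f_i}$. Counting complete flags gives $1_{rf_i}=X_i^r/\prod_{j\le r}(\mathsf q^j-1)$. Euler's identity then gives
\begin{equation}\label{eq:simple}
\log\Theta^\star_{f_i}=\log\sum_{r\geq0}1_{rf_i}=\sum_{r\ge1}\frac{(-1)^{r-1}X_i^r}{r(\mathsf q^r-1)} .
\end{equation}
We need only two facts: the $r$th term is a non-zero multiple of $1_{rf_i}$, and $X_i$ commutes with $X_j$ when no arrow joins $i$ and $j$. In particular, the choice of orientation of the initial walls plays no role in whether $\Phi^p$ is flat.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
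\item If $\Q$ is acyclic, then $\Theta^\star_m=1$ unless $m$ is some $f_i$, and $\Phi=\Phi^p$. The sums \eqref{eq:count} can be restricted to regular trees.
\item If $\Q$ has an oriented cycle, then $\Phi^p$ is not a Maurer--Cartan element for any $\hbar$. This remains true if the $\Theta_m^\star$ with $m\notin\{f_i\}$ are replaced by arbitrary elements of $\hat G_m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(1)}]
We use the inequality of \cite[\S3.4.5]{LMY}. Number the vertices so that arrows increase the index, and let $m^{>i}$ be the part of $m$ on the vertices greater than $i$. Then
\[
\langle m^{>i},p(m)\rangle=\sum_{j\le i<j'}a_{jj'}m_jm_{j'}\ge0 .
\]
The inequality is strict for some $i$ exactly when the support of $m$ contains an arrow. In that case the part on the vertices greater than $i$ destabilizes, at $p_\epsilon(m)$, every representation of dimension $rm$. Otherwise these representations are semisimple. If $m$ is primitive and not some $f_i$, then $p_\epsilon(m)$ is positive on some simple summand. This proves the claim about $\Theta_m^\star$.

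The rest of the argument allows displaced initial diagrams. For a regular tree $L$, let $\psi_i(y)=\sum r_{a_j}y_j$, summed over the leaves supported at vertices greater than $i$. Then $\psi_i(-b_e)=\langle m_{L_e}^{>i},p(m_{L_e})\rangle\ge0$, so $\psi_i\ge0$ on $C_L$. Also $\psi_i(y_L(x))=-\langle m_L^{>i},x\rangle+\text{const}$. By Lemma \ref{lem:gauss}(1), $\alpha_L$ decays rapidly in every direction on which $m_L^{>i}$ is positive.

If the support of $m$ contains an arrow, it follows that $[\Phi^p,\Phi^p]_m$ decays in the direction $p(m)$, and that $\Phi^p_m-\Pi_m$ decays in the direction $p_\epsilon(m)$. If it contains none, both forms are zero. So $\Phi^p$ is flat by \eqref{eq:curv}. The form $\Phi^p_m-\Pi_m$ is a multiple of the covector $m$, so it is killed by $\bH_{p_\epsilon(m)}$. Now \eqref{eq:cartan} gives
\[
\Phi^p_m-\Pi_m=\bH_{p_\epsilon(m)}\,d\Phi^p_m=-\tfrac12\bH_{p_\epsilon(m)}[\Phi^p,\Phi^p]_m .
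\]
By Lemma \ref{lem:rec}, $\Phi^p=\Phi^{p_\epsilon}$ up to any given order for small $\epsilon$. Hence $\Phi^p=\Phi$. Since this also holds for displaced diagrams, the coefficients of $u_1\cdots u_k$ in the proof of Theorem \ref{thm:count} can be computed from $\Phi^p$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Take a shortest oriented cycle, with vertices $1,\dots,h$ read modulo $h\ge3$. By minimality, the only arrows among these vertices go from $i$ to $i+1$. Let $a_i\geq1$ be their number. Choose $m=\sum_{i=1}^hd_if_i$ with $d_2=2a_h$, $d_h=2a_1$, $d_i=2$ for $2<i<h$, and $d_1$ large. The numbers $\kappa_i=a_id_id_{i+1}$ then satisfy
\begin{equation}\label{eq:max}
\kappa_h=\kappa_1>\kappa_i\qquad(1<i<h).
\end{equation}
Suppose that $\Phi^p$ is flat, and put $\beta=\frac12[\Phi^p,\Phi^p]_m$. By \eqref{eq:curv}, $\beta(x+sp(m))\to0$ as $s\to\infty$, for every $x$. Write $\beta=\beta'+\beta''$, where $\beta'$ collects the pairs of trees whose leaves have degrees exactly $d_1f_1,\dots,d_hf_h$.

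\emph{Step 1: $\beta'(sp(m))\to0$.} For a regular tree put $\sigma_L=\sum_jr_{a_j}^2$. By \eqref{eq:alpha} and \eqref{eq:skew}, $\alpha_L(x)$ is $\exp(-\langle m_L,x\rangle^2/\hbar\sigma_L)$ times a bounded factor. This factor depends only on the orthogonal projection of $y_L(x)$ to $\ker\lambda_L$. Let $\sigma=\sum d_i^2$. For a pair of total degree $m$ we have $\sigma_{L_1}+\sigma_{L_2}\le\sigma$, with equality only for the pairs in $\beta'$. The Cauchy--Schwarz inequality gives
\[
|\beta''(x)|\le A\exp\big(-\langle m,x\rangle^2/\hbar(\sigma-1)\big)
\]
for some $A$, in any norm on the finite-dimensional span of the coefficients.

Choose $x_0$ with $\langle f_i,x_0\rangle=d_i$. For the trees in $\beta'$, the vector $y_L(x_0)$ is orthogonal to $\ker\lambda_L$, and $\langle m_L,x_0\rangle=\sigma_L$. Since $\langle m,p(m)\rangle=0$, we get $\beta'(Tx_0+sp(m))=e^{-T^2\sigma/\hbar}\beta'(sp(m))$ for all real $T$. Therefore
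\[
\limsup_{s\to\infty}|\beta'(sp(m))|\le A\exp\Big(\frac{T^2\sigma}{\hbar}-\frac{T^2\sigma^2}{\hbar(\sigma-1)}\Big).
\]
The right side tends to $0$ as $T\to\infty$.

\emph{Step 2: the limit of $\beta'$.} Let $g_i$ be the element attached to the leaf $d_if_i$. By \eqref{eq:skew} and induction, the leaves of any subtree of a regular tree in $\beta'$ form a proper arc $I=\{i+1,\dots,j\}$ of the cycle. The regular trees on $I$ are thus the bracketings of the word $g_{i+1}\cdots g_j$. Order their branches along the arc. Each vertex contributes a negative factor to $\omega_L^0$, so all these trees have the same $\lambda_L$. Non-consecutive letters commute, so by the Jacobi identity they all have $g_L=[g_{i+1},[\dots,g_j]]$.

On $\ker\lambda_L$ use the coordinates $\psi_c(y)=\kappa_c^{-1}\sum_{c<c'\le j}d_{c'}y_{c'}$, for $c\in I\setminus\{j\}$. Then $\psi_c(-b_e)$ is $1$ if $c$ and $c+1$ are both leaves of $L_e$, and $0$ otherwise. So the cones $C_L$ lie in the orthant $\psi\ge0$. They cover it: split the arc at a smallest coordinate and repeat on the two pieces. Moreover,
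\[
\langle m_L,p(m)\rangle=\kappa_i-\kappa_j,\qquad\psi_c(y_L(p(m)))=(\kappa_j-\kappa_c)/\kappa_c .
\]
Hence $p(m)\in P_L$ for some $L$ on $I$ if and only if $\kappa_i=\kappa_j\ge\kappa_c$ for all $c\in I$. By \eqref{eq:max}, this holds for an arc and its complement exactly when they are $\{1\}$ and $\{2,\dots,h\}$.

As $s\to\infty$, the number $\gamma_{C_L}(sy)$ tends to $0$ if $y\notin C_L$, and increases to a positive limit if $y\in C_L$. The surviving terms of $\beta'$ all have the same sign. Thus $\beta'(sp(m))$ tends to a non-zero real multiple of $(f_1\wedge m)\,g$, where $g=[g_1,[g_2,[\dots,g_h]]]$. Step 1 forces $g=0$.

\emph{Step 3: $g\ne0$.} By \eqref{eq:simple} we may replace $g_i$ by $1_{d_if_i}$. The product of these elements in any order is the class of the closed substack on which all arrows from an earlier vertex to a later one vanish. For $1\le i<h$, take a two-dimensional representation with one non-zero arrow $i\to i+1$. Add simples to their direct sum to obtain $E$ of dimension $m$; this is possible since all $d_i\ge2$. Paths of length two act by zero on $E$, so it satisfies the relations.

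Taking the fibre over $E:\Spec\C\to\mathcal M$, where $\mathcal M$ is the stack of representations, defines a linear map $H\to\C(t)$. It sends the product in the order $h,\dots,1$ to $1$, and the products in all other orders to $0$. So it sends $g$ to $(-1)^{h-1}$. This is a contradiction.
\end{proof}

\begin{remark}
In case (2) the equation also fails in the asymptotic sense of \cite{LMY}. By scaling, the coefficients of the curvature satisfy $F_\hbar(\sqrt\hbar\,x)=\hbar^{-1}F_1(x)$. The $2$-forms discarded in \cite{LMY} are $O(\hbar^{-1/2})$ near the origin, as one sees by integrating the bounds of \cite[Definition 2.1]{LMY} on derivatives of order at most two in the two normal directions.
\end{remark}

\subsection{Hall algebra broken lines}

Let $\h$, $\omega$ and the conical diagram $\D$ be arbitrary again, and work up to order $D$. Fix $z\in B_0$ and $0\ne n\in N_\R$, and put $q_m=p(m)+n$.

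\begin{definition}[cf. \cite{CPS,Ch,CM}]
A \emph{broken line} is a piecewise linear path $(-\infty,0]\to N_\R$ which avoids the codimension two strata of $\A_D$. Its $i$th piece has a label $z_i\in B_{m_i}$ and velocity $-q_{m_i}$, with $m_0=0$ and $z_0=z$. Between consecutive pieces the path crosses a hyperplane $\bar m^\perp$ transversally, with $\bar m$ primitive. There $m_i=m_{i-1}+r\bar m$ for some $r\ge1$, and $z_i=(\Theta)_{r\bar m}\cdot z_{i-1}$, where $\Theta$ is the automorphism of this crossing. Let $\mathrm{BL}_n(x)$ be the sum of the last labels of the broken lines ending at $x$.
\end{definition}

Below, \emph{generic} means outside a finite union of hyperplanes.

\begin{lemma}\label{lem:broken}
Let $\vartheta$ be a function on the chambers of $\A_D$ with values in $B$, such that $\vartheta(x')=\Theta(x',x)\cdot\vartheta(x)$ and $(\vartheta)_0=z$. Suppose that, for each $m\ne0$, the component $(\vartheta)_m$ vanishes on every chamber whose closure contains $q_m$. Then $\vartheta(x)=\mathrm{BL}_n(x)$ for generic $x$.
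\end{lemma}

\begin{proof}
We compare the components of degree $m$ by induction on $|m|$. The case $m=0$ is clear. Note that
\begin{equation}\label{eq:bend}
\langle\bar m,q_{m-r\bar m}\rangle=\langle\bar m,q_m\rangle .
\end{equation}
If $q_m=0$, then no broken line ends in degree $m$, and both sides vanish. So assume $q_m\neq0$. Suppose that the lower components agree outside a finite union $Y\supset\A_D$ of linear hyperplanes.

For generic $x$, the ray $x+\R_{\ge0}q_m$ meets no intersection of two hyperplanes of $Y$. It ends in a chamber whose closure contains $q_m$. So $(\vartheta)_m(x)$ is the sum of the jumps of $(\vartheta)_m$ along the ray, traversed towards $x$. At a crossing $y\in\bar m^\perp$ the jump is
\[
\sum_{r\ge1}(\Theta)_{r\bar m}\cdot(\vartheta)_{m-r\bar m}(y+\delta q_m),\qquad0<\delta\ll1 .
\]
By \eqref{eq:bend}, the point $y+\delta q_{m-r\bar m}$ lies in the same chamber as $y+\delta q_m$, and it is not in $Y$. By induction, the last factor is the sum over the broken lines of degree $m-r\bar m$ which end there. Prolong each of them to $y$, bend it, and continue to $x$. This produces every broken line of degree $m$ ending at $x$ exactly once.
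\end{proof}

\begin{theorem}\label{thm:broken}
\begin{enumerate}
\item If $(n,z)$ is non-negative, then $\vartheta_n(x)=\mathrm{BL}_n(x)$ for generic $x$.
\item Let $n$ and $z$ be arbitrary, and let $\rho\in N_\R$ be positive on $M^+$. For small $\delta>0$, the function $\mathrm{BL}_{n+\delta\rho}$ agrees at generic points with a function which is independent of $\delta$ and satisfies the wall-crossing formula.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We check the hypothesis of Lemma \ref{lem:broken} for $m\neq0$. If $\langle m,n\rangle=0$, then $n$ vanishes on every summand of $m$ in $M^+$, so $(\vartheta_n)_m=0$ everywhere. Otherwise $\langle m,q_m\rangle=\langle m,n\rangle>0$. A generic segment from $x_+$ to $x$ crosses only hyperplanes $\bar m^\perp$ with $\langle\bar m,x\rangle<0$. So every non-zero degree occurring in $\Theta(x,x_+)$ is negative on $x$. Hence $(\vartheta_n)_m$ vanishes on the open half-space $m>0$, which contains $q_m$.

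(2) For small $\delta$, the point $q_m+\delta\rho$ stays in one chamber $\mathfrak c_m$. Consider $\vartheta(x)=\Theta(x,x_+)\cdot(z+\sum_{m\neq0}z'_m)$ with $z'_m\in B_m$. Its component of degree $m$ is $z'_m$ plus terms involving lower degrees only. Choose $z'_m$ inductively so that this component vanishes on $\mathfrak c_m$, and apply Lemma \ref{lem:broken} to $n+\delta\rho$.
\end{proof}

\begin{example}
Without a sign condition or a tilt, wall-crossing can fail, as was found in \cite{CM}. For a small instance, take the Hall algebra of $1\to2$ with its Euler form, and $n=(1,-1)$. Then $q_{f_1+f_2}=0$, so $\mathrm{BL}_n$ vanishes in degree $f_1+f_2$. In degree $f_1$ it equals $[1_{f_1},z^n]$ on the half-plane $f_1<0$. Wall-crossing along $f_2^\perp$ would force $[1_{f_2},[1_{f_1},z^n]]=0$. This is false, because $1_{f_1}*1_{f_2}$ and $1_{f_2}*1_{f_1}$ are linearly independent.
\end{example}

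\end{document}
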